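# Infinitely many solutions of periodic Schrödinger equations without oddness or monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Paiva, Kryszewski and Szulkin proved that the periodic superlinear equation $-\Delta u+V(x)u=f(x,u)$, with $0\notin\sigma(-\Delta+V)$, has infinitely many geometrically distinct solutions if $f$ is odd and $f(x,u)/|u|$ is nondecreasing. We remove the oddness assumption and show that infinitely many solutions have energy below $2c_*+\varepsilon$, where $c_*$ is the ground state energy. We also obtain infinitely many solutions under a condition weaker than both monotonicity and the Ambrosetti–Rabinowitz condition. If this condition is replaced by $f(x,u)u\ge0$, there are still infinitely many solutions for the nonlinearity $\lambda f$, for almost every $\lambda>0$ but not necessarily for every $\lambda$. Throughout, $f$ is merely continuous.

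## 1. Introduction and results

For $N\ge1$ and $\lambda>0$ consider
$$Lu:=-\Delta u+V(x)u=\lambda f(x,u),\qquad u\in H^1(\mathbb R^N).\tag{$P_\lambda$}$$
Put
$$F(x,u)=\int_0^uf(x,s)\,ds,\qquad g(x,u)=\frac{f(x,u)}u,\qquad \mathcal F(x,u)=\tfrac12f(x,u)u-F(x,u),$$
with $g(x,0)=0$. The following assumptions hold throughout.

- **(V)** $V\in L^\infty(\mathbb R^N)$ is $\mathbb Z^N$-periodic and $0\notin\sigma(L)$. We write $b=\min(\sigma(L)\cap(0,\infty))$.
- **(F1)** $f$ is continuous and $\mathbb Z^N$-periodic in $x$, and $|f(x,u)|\le C(1+|u|^{p-1})$ for some $p\in(2,2^*)$. Here $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise.
- **(F2)** $f(x,u)=o(u)$ as $u\to0$, uniformly in $x$.
- **(F3)** $F(x,u)/u^2\to\infty$ as $|u|\to\infty$, for almost every $x$.

We consider three further conditions.

- **(F4)** $u\mapsto f(x,u)/|u|$ is nondecreasing on $(-\infty,0)$ and on $(0,\infty)$.
- **(F5)** There are $\beta\in(0,b)$, $\tau>\max\{1,N/2\}$ and $C>0$ such that $(g(x,u)-\beta)_+^\tau\le C\mathcal F(x,u)$ for all $x,u$.
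- **(F6)** $f(x,u)u\ge0$ for all $x,u$.

Lemma 6.1 shows that (F4) $\Rightarrow$ (F5) $\Rightarrow$ (F6). Condition (F5) is an equivalent form of a condition of Tang [21]. As noted there, it follows from the Ambrosetti–Rabinowitz (AR) condition and from the condition of Ding and Lee [10]. Whether (F4) implies it was left undecided in [21].

Let $\mathcal K_\lambda\subset H^1(\mathbb R^N)$ be the set of nonzero solutions of $(P_\lambda)$, and let
$$\Phi_\lambda(u)=\tfrac12\int(|\nabla u|^2+Vu^2)-\lambda\int F(x,u).$$
A *ground state* is a minimizer of $\Phi_\lambda$ on $\mathcal K_\lambda$. Two solutions $u,v$ are *equivalent* if $v=t\,u(\cdot-a)$ for some real $t\ne0$ and some $a\in\mathbb Z^N$. Otherwise they are *geometrically distinct*. Such solutions are also distinct in the sense of [9].

### Previous results

*Odd nonlinearities.* Infinitely many solutions were obtained by Kryszewski and Szulkin [12], by Ding and Lee [10], and, under the strict form of (F4), by Szulkin and Weth [19]. De Paiva, Kryszewski and Szulkin [9, Theorem 1.1] obtained them under (F4), with (F3) uniform in $x$. Later work treats mixed-type [6] and sign-changing [4] nonlinearities; see the survey [5]. All these multiplicity results require oddness.

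*Non-odd nonlinearities.* For $\sigma(L)\subset(0,\infty)$, multibump solutions go back to Coti Zelati and Rabinowitz [8]; see also [2, 3]. For $0$ in a finite spectral gap they were constructed by Ackermann [1], Chen [7], and Kryszewski and Szulkin [13]. To my knowledge, all such results in a gap assume the AR condition together with additional regularity of $f$ in $u$. Under (F4) or (F5) alone, only the existence of one solution was known, by Liu [14] and Tang [21, Theorem 1.3] respectively.

### New results

We say that a connected component $\mathcal C$ of $\mathcal K_\lambda$ has **property (A)** if one of the following holds.

- **(A1)** $\mathcal C$ is not compact.
- **(A2)** $\mathcal C$ is compact, and for every $m\ge2$ and $\varepsilon>0$ there is $D$ with the following property. If $a_1,\dots,a_m\in\mathbb Z^N$ have mutual distances at least $D$, then there are $w_1,\dots,w_m\in\mathcal C$ and a solution $u$ of $(P_\lambda)$ with
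$$\Big\|u-\sum_{j=1}^mw_j(\cdot-a_j)\Big\|_{H^1}\le\varepsilon .$$

None of the following theorems assumes that $f$ is odd.

**Theorem 1.** *Assume (F5). Then $(P_1)$ has a ground state and infinitely many geometrically distinct solutions, and some component of $\mathcal K_1$ has property (A). Moreover, either there are uncountably many geometrically distinct solutions, or there are solutions of arbitrarily large energy.*

**Theorem 2.** *Assume (F4), and let $c_*=\inf_{\mathcal K_1}\Phi_1$. Then Theorem 1 applies, and the component can be chosen to contain a ground state. For every $\varepsilon>0$ there are infinitely many geometrically distinct solutions with $\Phi_1<2c_*+\varepsilon$.*

**Theorem 3.** *Assume only (F6). For almost every $\lambda>0$, some component of $\mathcal K_\lambda$ has property (A), and $(P_\lambda)$ has infinitely many geometrically distinct solutions.*

For example, Theorem 2 covers $f(u)=(u+u_+)\log(1+|u|)$, which is not odd and violates the AR condition. We do not treat the bounded-domain problem of [9] or the sign-changing nonlinearities of [4].

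**Sharpness.** Alternative (A1) cannot be omitted, since $-u''+u=u^3$ has no multibump solutions.

Also, "almost every" in Theorem 3 cannot be replaced by "every", and (F5) in Theorem 1 cannot be replaced by $\mathcal F\ge0$. To see this, take $N=1$, $V=1$ and $f(u)=6u^3-9u^5+4u^7$. Then (F1)–(F3) and (F6) hold, and $\mathcal F=\frac32u^4(u^2-1)^2\ge0$. Any solution of $(P_1)$ satisfies $(u')^2=u^2(1-u^2)^3$. At a positive maximum of $|u|$ we would have $u=\pm1$ and $u'=0$. Since $f(\pm1)=\pm1$, uniqueness for the ODE gives $u\equiv\pm1\notin H^1$. Hence $\mathcal K_1=\emptyset$.

**Method.** On large tori we find critical points that carry a local homology class at every small scale. This property passes to the product functional $\Phi(v_1)+\dots+\Phi(v_m)$. A slowly varying rotation of $(v_1,\dots,v_m)$ then moves all the bumps into the first component. No finite-dimensional reduction is needed, and hence no smoothness of $f$.

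Several ingredients have precedents. Periodic approximation is used in [16, 20], gluing by critical groups in [3, 7, 13], and alternatives involving components of the solution set in [15]. The monotonicity trick is due to Struwe [18] and Jeanjean [11]. The rotation is modelled on a device from proofs of excision for the index of elliptic operators.

## 2. Essential critical points

Let $X$ be a Hilbert space, $J\in C^1(X,\mathbb R)$ and $c\in\mathbb R$. Chains and homology are singular, with coefficients in $\mathbb Z_2$. The support of a chain $z$ is the compact set denoted $|z|$.

For each $\alpha>0$ there is a locally Lipschitz vector field $Y_\alpha$ on $X$ such that
$$\|Y_\alpha\|\le1,\qquad J'Y_\alpha\ge\tfrac\alpha3\|Y_\alpha\|,\qquad J'Y_\alpha\ge\tfrac34\|J'\|\ \text{ wherever }\|J'\|\ge\alpha.\tag{2.1}$$
Indeed, take a pseudo-gradient field $Y$ on $\{J'\ne0\}$ with $\|Y\|\le1$ and $J'Y\ge\frac34\|J'\|$. Multiply it by a locally Lipschitz cutoff equal to $0$ on $\{\|J'\|\le\alpha/2\}$ and to $1$ on $\{\|J'\|\ge\alpha\}$.

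For $\delta>0$ put
$$G_\delta=\{\|J'\|<\delta\},\qquad G_\delta^*=\{\operatorname{dist}(\cdot,G_\delta)\le\delta\},\qquad W_\delta=\{\operatorname{dist}(\cdot,G_\delta)<2\delta\}.$$
For a critical point $u$, let $U_\delta(u)$ be the component of the open set $W_\delta$ that contains $u$.

Let $S\subset X$ be closed and bounded, and let $\eta>0$. An *$(S,\eta)$-sequence* is a sequence of chains $z_n$ such that

- **(a)** $J\le c-\eta$ on $|\partial z_n|$, and $[z_n]\ne0$ in $H_*(X,\{J<c\})$;
- **(b)** $\max_{|z_n|}J\to c$;
- **(c)** $\sup\{\operatorname{dist}(u,S):u\in|z_n|,\ J(u)\ge c\}\to0$.

By (a), each $|z_n|$ meets $\{J\ge c\}$.

Put $\Delta_\eta=\{2^{-j}\sqrt\eta:j=0,1,\dots\}$. A critical point $u$ with $J(u)=c$ is **$\eta$-essential** if, for every $\delta\in\Delta_\eta$, the set $U_\delta(u)\cap G^*_\delta$ supports a sequence of chains satisfying (b), and (a) with $\delta^2/2$ in place of $\eta$.

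**Lemma 2.1.** *Suppose that every bounded sequence with $J'(u_n)\to0$ has a convergent subsequence. If an $(S,\eta)$-sequence exists, then $S$ contains an $\eta$-essential critical point at level $c$.*

*Proof.* Let $K$ be the compact set of critical points in $S$ at level $c$. We prove the following claim.

> If $\delta^2\le2\eta$, there are a component $U$ of $W_\delta$ meeting $K$ and a $(K\cap U,\delta^2/2)$-sequence supported in $U\cap G_\delta^*$.

The set $K\cap U$ is compact, since the components of $W_\delta$ are open and cover $K$. We may therefore apply the claim repeatedly, with $\delta=\sqrt\eta,\sqrt\eta/2,\dots$. This gives a decreasing sequence of nonempty compact sets, and every point of their intersection is $\eta$-essential.

To prove the claim, put $\varepsilon_n=\max_{|z_n|}J-c\ge0$. Choose positive $\alpha_n\to0$ with $\varepsilon_n/\alpha_n\to0$. Let $z_n'$ be the image of $z_n$ under the time-$\delta$ map of $\dot u=-Y_{\alpha_n}(u)$. Then $z_n'$ satisfies (a) and (b). Take $n$ large, and consider a trajectory from $|z_n|$ ending at $v\in|z'_n|$.

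Suppose $J(v)\ge c$. Then the trajectory starts in $\{J\ge c\}$, and by (2.1) its length is at most $3\varepsilon_n/\alpha_n$. It meets $G_{\alpha_n}$, because $\frac34\alpha_n\delta>\varepsilon_n$. By (c) and the compactness assumption, $K\neq\emptyset$ and
$$\sup\{\operatorname{dist}(v,K):v\in|z_n'|,\ J(v)\ge c\}\to0.\tag{2.2}$$

Suppose only that $J(v)>c-\frac23\delta^2$. Then the trajectory meets $G_\delta$, because $\frac34\delta^2>\frac23\delta^2+\varepsilon_n$. Hence $v\in G_\delta^*$.

Subdivide $z_n'$ until each simplex lies in $\{J<c-\frac12\delta^2\}$ or in $\{J>c-\frac23\delta^2\}$. Let $z_{n,0}$ be the sum of the simplices lying in the first set. Each remaining simplex lies in $G_\delta^*$, and hence in a single component $U$ of $W_\delta$. Grouping by components gives
$$z_n'=z_{n,0}+\sum_Uz_{n,U}.$$
The chain $\sum_U\partial z_{n,U}=\partial z'_n-\partial z_{n,0}$ is supported in $\{J\le c-\delta^2/2\}$. The components are disjoint, so the same holds for each $\partial z_{n,U}$. Since $\sum_U[z_{n,U}]=[z_n']\ne0$, some $[z_{n,U_n}]$ is nonzero.

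In particular, $|z_{n,U_n}|$ meets $\{J\ge c\}$. Open balls of radius $2\delta$ centred in $K$ lie in $W_\delta$. By (2.2), for large $n$, the points of $K$ nearest to any point of $|z_{n,U_n}|\cap\{J\ge c\}$ therefore lie in $U_n$. Only finitely many components meet $K$, so $U_n=U$ along a subsequence. This proves the claim. ∎

Write $J^{\oplus m}(v_1,\dots,v_m)=\sum_jJ(v_j)$ on the Hilbert space $X^m$.

**Lemma 2.2.** *Let $u$ be $\eta$-essential, $\delta\in\Delta_\eta$ and $U=U_\delta(u)$. Suppose that $I\in C^1(X^m,\mathbb R)$ satisfies*
$$|I-J^{\oplus m}|\le\delta^2/20,\qquad\|I'-(J^{\oplus m})'\|\le\delta/2\qquad\text{on }U^m.$$
*Then $\inf_{U^m}\|I'\|=0$.*

*Proof.* Put $c=J(u)$ and $\theta=\delta^2/20$. Choose a chain $z$ from the definition of essentiality with $J\le c+\theta/m$ on $|z|$. Let $\xi=z\times\dots\times z$.

The set $\{J<c\}$ is open, so the Künneth theorem [17, §5.3] says that the cross product
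$$H_*(X,\{J<c\})^{\otimes m}\to H_*\big(X^m,\{J(v_j)<c\text{ for some }j\}\big)$$
is an isomorphism. Thus $\xi$ is nonzero in the group on the right. We have
$$J^{\oplus m}\le mc+\theta\ \text{ on }|\xi|,\qquad J^{\oplus m}\le mc-9\theta\ \text{ on }|\partial\xi|.$$
If $J^{\oplus m}<mc$, then some $J(v_j)<c$. It follows that
$$[\xi]\ne0\quad\text{in }H_*(X^m,\{J^{\oplus m}<mc\}).\tag{2.3}$$

Suppose that $\|I'\|\ge\alpha>0$ on $U^m$. Take $Y_\alpha$ as in (2.1), for the functional $I$. Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, equal to $0$ below $mc-3\theta$ and to $1$ above $mc-2\theta$. Consider the flow $\dot v=-\chi(I(v))Y_\alpha(v)$. Inside $U^m$,
$$-\frac d{dt}I(v)\ge\tfrac34\|I'(v)\|\,\|\dot v\|.$$

A trajectory from $|\xi|$ starts with $I\le mc+2\theta$, so $I$ decreases along it by at most $5\theta=\delta^2/4$. Suppose it reaches $\partial(U^m)$. By the first such time, some coordinate has moved from $G_\delta^*$ to $\partial U$, where the distance to $G_\delta$ equals $2\delta$. That coordinate has travelled a distance at least $\delta$ outside $G_\delta$, and during this motion $\|I'\|\ge\delta/2$. So $I$ has decreased by at least $\frac38\delta^2$, which is impossible.

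All trajectories from $|\xi|$ therefore stay in $U^m$. At time $6\theta/\alpha$ they satisfy $I\le mc-2\theta$, and hence $J^{\oplus m}<mc$. Those starting in $|\partial\xi|$ satisfy $J^{\oplus m}\le mc-7\theta$ at all times. This contradicts (2.3). ∎

## 3. Uniform estimates on tori

In Sections 3–5 we assume (F6), so that $F,g\ge0$. We fix a compact interval $\Lambda\subset(0,\infty)$.

For $k\in\mathbb N$ let $T_k=\mathbb R^N/k\mathbb Z^N$, and let $T_\infty=\mathbb R^N$. Distances in $T_k$ are taken in the maximum norm. Let $E_k=H^1(T_k)$, with its standard norm $\|\cdot\|$, and put $E=E_\infty$. Define
$$Q(u,v)=\int_{T_k}(\nabla u\cdot\nabla v+Vuv),\qquad Q(u)=Q(u,u),\qquad \Phi_{k,\lambda}(u)=\tfrac12Q(u)-\lambda\int_{T_k}F(x,u).$$
Constants are independent of $k$ and of $\lambda\in\Lambda$.

Let $L_k$ be the operator $L$ on $L^2(T_k)$. Then $\sigma(L_k)\subset\sigma(L)$, because cutting off a periodic eigenfunction on large cubes produces a Weyl sequence. Let $E_k=E_k^+\oplus E_k^-$ be the splitting into positive and negative spectral subspaces. It is orthogonal for $Q$ and in $L^2$, and $\dim E_k^-<\infty$ if $k<\infty$. The form $Q+(\|V\|_\infty+1)\|\cdot\|_{L^2}^2$ is uniformly equivalent to $\|\cdot\|^2$. The common spectral gap therefore gives positive constants with
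$$\pm Q(u^\pm)\ge\nu\|u^\pm\|^2,\qquad\|u^\pm\|\le C\|u\|,\qquad\|u\|\le C_0\|Q(u,\cdot)\|_{E_k^*}.\tag{3.1}$$

A *cell* is a cube $y+[0,1]^N$ with $y\in\mathbb Z^N$. If $\Omega\subset T_k$ is a union of cells, up to a null set, write
$$\|u\|_\Omega=\|u\|_{H^1(\Omega)},\qquad [u]_\Omega=\sup\{\|u\|_\Gamma:\Gamma\text{ is a cell in }\Omega\}.$$
There is a nondecreasing function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that
$$\int_\Omega g(x,u)|v||w|\le\omega([u]_\Omega)\|v\|_\Omega\|w\|_\Omega,\qquad\int_\Omega F(x,u)\le\omega([u]_\Omega)\|u\|_\Omega^2.\tag{3.2}$$
To see this, use $g\le\varepsilon+C_\varepsilon|u|^{p-2}$, apply the Hölder and Sobolev inequalities on each cell, and sum. One may take $\omega(t)=\inf_{\varepsilon>0}(\varepsilon+C'_\varepsilon t^{p-2})$.

Let $B_\rho=[-\rho,\rho]^N$. For a finite set $P$ of lattice points of $T_k$ and $\rho\in\mathbb N$, put $\Omega(P,\rho)=T_k\setminus(P+B_\rho)$.

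**Lemma 3.1.** *There are $\kappa,C_1>0$ such that $[u]_{\Omega(P,\rho)}\le\kappa$ implies*
$$\|u\|_{\Omega(P,\rho+s)}\le C_1\big(\|\Phi'_{k,\lambda}(u)\|+\|u\|/s\big)\qquad\text{for all }s\in\mathbb N.$$
*In particular, every nonzero critical point satisfies $[u]_{T_k}>\kappa$.*

*Proof.* Let $\chi=\min\{1,(\operatorname{dist}(\cdot,P)-\rho)_+/s\}$. For $v\in E_k$,
$$Q(\chi u,v)=\Phi_{k,\lambda}'(u)(\chi v)+\lambda\int g(x,u)(\chi u)v+\int\nabla\chi\cdot(u\nabla v-v\nabla u).$$
By (3.1) and (3.2),
$$\|\chi u\|\le C_0\big(2\|\Phi'_{k,\lambda}(u)\|+\lambda\omega(\kappa)\|\chi u\|+\|u\|/s\big).$$
Choose $\kappa$ with $C_0\,\omega(\kappa)\max\Lambda\le\frac12$. For the last assertion take $P=\emptyset$ and $\chi=1$. ∎

**Local limits.** Let $k\to\infty$ along a sequence, and let $u_k\in E_k$ have bounded norms. We write $u_k\rightharpoonup u$ if the periodic extensions converge weakly in $H^1_{\rm loc}(\mathbb R^N)$. Such a limit exists along a subsequence. It belongs to $E$ and satisfies $\|u\|\le\liminf\|u_k\|$. We use the following standard fact, which also holds for bounded sequences in $E$.

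**(LC)** *If in addition $\lambda_k\to\lambda$ and $\|\Phi'_{k,\lambda_k}(u_k)\|\to0$, then $u\in\mathcal K_\lambda\cup\{0\}$ and $u_k\to u$ strongly in $H^1_{\rm loc}$.*

Indeed, Rellich's theorem gives $u_k\to u$ in $L^p_{\rm loc}$, so $f(x,u_k)\to f(x,u)$ in $L^{p/(p-1)}_{\rm loc}$. Now test with $\phi$ and with $\phi^2(u_k-u)$, where $\phi\in C_c^\infty(\mathbb R^N)$.

**Lemma 3.2.** *Let $\mathcal C$ be a compact component of $\mathcal K_\lambda$ and let $\varepsilon>0$. There is a compact set $A$ with $\mathcal C\subset A\subset\mathcal K_\lambda$ that lies within distance $\varepsilon$ of $\mathcal C$ and has positive distance from $(\mathcal K_\lambda\cup\{0\})\setminus A$.*

*Proof.* By Lemma 3.1, $\mathcal K_\lambda$ is bounded away from $0$, so it is closed. It is also locally compact. Indeed, let $w,w_n\in\mathcal K_\lambda$ with $\|w_n-w\|\le\kappa/2$, and choose $\rho$ with $\|w\|_{\mathbb R^N\setminus B_\rho}\le\kappa/2$. Lemma 3.1 gives $\|w_n\|_{\mathbb R^N\setminus B_{\rho+s}}\le C/s$. Together with (LC), this gives a subsequence converging in $E$.

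By the Šura-Bura theorem, a compact component of a locally compact Hausdorff space has a neighbourhood basis of compact open sets. Take for $A$ a sufficiently small such neighbourhood of $\mathcal C$ in $\mathcal K_\lambda$. ∎

## 4. Essential critical points on tori

Fix $\chi\in C_c^\infty((-\frac12,\frac12)^N)$ equal to $1$ near $0$. For $w\in E$, let $\iota_kw\in E_k$ be the periodic extension of $\chi(\cdot/k)w$. Since $\chi(\cdot/k)w\to w$ in $E$,
$$Q(\iota_kw,v_k)\to Q(w,v)\qquad\text{whenever }v_k\rightharpoonup v.\tag{4.1}$$

**Lemma 4.1.**

1. *If $u_k\rightharpoonup u$, then $u_k^\pm\rightharpoonup u^\pm$.*
2. *If $w\in E^\pm$, then $\|(\iota_kw)^\mp\|\to0$.*
3. *If $v_k\in E_k^-$ and $v_k\rightharpoonup v$, then $v\in E^-$ and $\limsup Q(v_k)\le Q(v)$.*

*Proof.* (1) Let $\mathcal R_k=(L_k+\|V\|_\infty+1)^{-1}$. The norms $\|\mathcal R_ku_k\|$ are bounded, and every local limit $h\in E$ of $\mathcal R_ku_k$ solves $(L+\|V\|_\infty+1)h=u$. Hence $\mathcal R_ku_k\rightharpoonup\mathcal R_\infty u$. The same then holds for polynomials in $\mathcal R_k$.

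We have $\sigma(\mathcal R_k)\subset\sigma(\mathcal R_\infty)$. Because of the gap, the spectral projections equal $\pi^\pm(\mathcal R_k)$ for fixed continuous functions $\pi^\pm$ on the compact set $\sigma(\mathcal R_\infty)$. Uniform polynomial approximation gives $u_k^\pm\to u^\pm$ as distributions, and (3.1) gives the assertion.

(2) By (1), $(\iota_kw)^\mp\rightharpoonup0$. So $Q((\iota_kw)^\mp)=Q(\iota_kw,(\iota_kw)^\mp)\to0$ by (4.1). Now use (3.1).

(3) By (1), $v\in E^-$. By (2) and (4.1),
$$0\ge Q\big(v_k-(\iota_kv)^-\big)=Q(v_k)-Q(v)+o(1).\qquad∎$$

Fix $e\in E^+\setminus\{0\}$ and put $e_k=(\iota_ke)^+$. Then $e_k\rightharpoonup e$ and $Q(e_k)\to Q(e)>0$. Define
$$\widehat E_k=E_k^-\oplus[0,\infty)e_k,\qquad\widehat E=E^-\oplus[0,\infty)e.$$

**Lemma 4.2.** *There are $R>r_0>0$ and $\eta>0$ such that, for all large finite $k$ and all $\lambda\in\Lambda$:*

- *$\Phi_{k,\lambda}\ge\eta$ on $\Sigma_k=\{u\in E_k^+:\|u\|=r_0\}$;*
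- *$\Phi_{k,\lambda}\le0$ on the relative boundary $\partial M_k$ of the half-ball $M_k=\{u\in\widehat E_k:\|u\|\le R\}$.*

*Moreover, if $\lambda_k\to\lambda$, then $\limsup_k\max_{M_k}\Phi_{k,\lambda_k}\le\sup_{\widehat E}\Phi_\lambda$.*

*Proof.* The bound on $\Sigma_k$ follows from (3.1) and (3.2). Also $\Phi_{k,\lambda}\le0$ on $E_k^-$.

Suppose no suitable $R$ exists. Then along some sequence $k\to\infty$ there are $\lambda_k\in\Lambda$ and $u_k=t_k(e_k+v_k)$, with $t_k>0$ and $v_k\in E_k^-$, such that $\|u_k\|\to\infty$ and $\Phi_{k,\lambda_k}(u_k)>0$. Since $Q(e_k)+Q(v_k)>0$, the $v_k$ are bounded, and so $t_k\to\infty$. Along a subsequence, $v_k\rightharpoonup v\in E^-$ and $e_k+v_k\to e+v$ almost everywhere. As $e+v\ne0$, Fatou's lemma and (F3) give $t_k^{-2}\int F(x,u_k)\to\infty$. This contradicts $\Phi_{k,\lambda_k}(u_k)>0$.

For the last assertion, take maximizers $t_ke_k+v_k$ and pass to subsequences with $t_k\to t$ and $v_k\rightharpoonup v$. Then apply Lemma 4.1(3) and Fatou's lemma. ∎

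Let $\gamma_k$ be the fundamental cycle of the sphere $\partial M_k$, obtained as the boundary of a triangulation of $M_k$. Define
$$c_k(\lambda)=\inf\Big\{\max_{|z|}\Phi_{k,\lambda}:z\text{ is a chain in }E_k,\ \partial z=\gamma_k\Big\}.$$
The map $u\mapsto(u^-,\|u^+\|-r_0)$ sends $E_k\setminus\Sigma_k$ into $(E_k^-\times\mathbb R)\setminus\{0\}$. It maps $M_k$ affinely and injectively onto a convex body with $0$ in its interior. Hence $\gamma_k$ does not bound in $E_k\setminus\Sigma_k$, and
$$\eta\le c_k(\lambda)\le\max_{M_k}\Phi_{k,\lambda}\le C.\tag{4.2}$$
Since $F\ge0$, the function $c_k$ is nonincreasing.

**Proposition 4.3.** *Let $k$ be large, and let $c_k$ be differentiable at an interior point $\lambda$ of $\Lambda$. Then $\Phi_{k,\lambda}$ has an $\eta$-essential critical point $u\neq0$ with*
$$\Phi_{k,\lambda}(u)=c_k(\lambda),\qquad\int_{T_k}F(x,u)\le|c_k'(\lambda)|+2.$$

*Proof.* Put $J=\Phi_{k,\lambda}$, $c=c_k(\lambda)$ and $d=|c_k'(\lambda)|+2$. The gradient of $J$ is the identity minus a compact map, so the compactness assumption of Lemma 2.1 holds.

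The closed set $S=\{u:J(u)\le c+1,\ \int F(x,u)\le d\}$ is bounded. Otherwise take $u_n\in S$ with $\|u_n\|\to\infty$, and put $v_n=u_n/\|u_n\|$. By Fatou's lemma and (F3), every weak limit of $v_n$ is zero. Hence $v_n\to0$ in $L^2(T_k)$ and $Q(v_n)\to1$. This is impossible, because $Q$ is bounded above on $S$.

Let $h_n\downarrow0$. For large $n$ there are chains $z_n$ with $\partial z_n=\gamma_k$ and $\Phi_{k,\lambda-h_n}\le c+dh_n$ on $|z_n|$. Thus
$$J(u)\le c+h_n\Big(d-\int F(x,u)\Big)\qquad\text{on }|z_n|.$$
In particular, $|z_n|\cap\{J\ge c\}\subset S$ for large $n$, and $\max_{|z_n|}J\to c$.

On $|\gamma_k|$ we have $J\le0\le c-\eta$. If $[z_n]$ vanished in $H_*(E_k,\{J<c\})$, then $\gamma_k$ would bound in $\{J<c\}$, contrary to the definition of $c$. So $(z_n)$ is an $(S,\eta)$-sequence, and Lemma 2.1 applies. ∎

## 5. Gluing

**Proposition 5.1.** *Let $k\to\infty$ along a sequence, and let $\lambda_k\to\lambda$ in $\Lambda$. Let $u_k\ne0$ be $\eta$-essential critical points of $J_k=\Phi_{k,\lambda_k}$ with bounded norms. After passing to a subsequence and translating by lattice vectors, $u_k\rightharpoonup w\in\mathcal K_\lambda$, and the component of $w$ has property (A).*

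*Proof.* **Step 1. Locating the bumps.** The number of cells $\Gamma$ with $\|u_k\|_\Gamma>\kappa$ is bounded, and by Lemma 3.1 it is positive. Pass to a subsequence along which this number is constant, and along which the distance between any two of these cells is either bounded or tends to infinity. This divides the cells into $\ell$ groups. Choose a corner $y_k^i$ of one cell in the $i$-th group.

Put $P_k=\{y_k^1,\dots,y_k^\ell\}$ and $\Omega_{k,\rho}=\Omega(P_k,\rho)$. The mutual distances of the $y_k^i$ tend to infinity, and $[u_k]_{\Omega_{k,\rho_0}}\le\kappa$ for some fixed $\rho_0$. By (LC), along a further subsequence,
$$u_k(\cdot+y_k^i)\to w^i\in\mathcal K_\lambda\quad\text{in }H^1_{\rm loc},\qquad i=1,\dots,\ell.$$

Let $\mathcal C_i$ be the component of $w^i$. If some $\mathcal C_i$ is noncompact, we are done. Assume they are all compact. We prove (A2) for $\mathcal C_1$. Fix $m\ge2$ and $\varepsilon>0$.

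**Step 2. A region where the gradient is bounded below.** Choose $A_i\supset\mathcal C_i$ as in Lemma 3.2. Choose $0<r<\min\{\kappa,\varepsilon\}$ such that, for all $i$,
$$\operatorname{dist}\big(A_i,(\mathcal K_\lambda\cup\{0\})\setminus A_i\big)>3r.$$
Choose an integer $\rho\ge\rho_0$ with $\|w\|_{\mathbb R^N\setminus B_\rho}\le r/(4\ell)$ for all $w\in\bigcup_iA_i$. For large $k$, define a $1$-Lipschitz function on $E_k$ by
$$d_k(v)=\max\Big\{\|v\|_{\Omega_{k,\rho}},\ \max_i\min_{w\in A_i}\|v(\cdot+y_k^i)-w\|_{B_\rho}\Big\}.$$
There is $\mu$, independent of $k$, such that $d_k(v)\le r$ implies $\|v\|\le\mu$. Compactness of $A_i$ and weak lower semicontinuity, applied on $B_\rho$ and on its complement, give
$$d_k(v_k)\le r,\quad v_k(\cdot+y_k^i)\rightharpoonup v\quad\Longrightarrow\quad\operatorname{dist}(v,A_i)\le3r.\tag{5.1}$$

Suppose that, along a subsequence, $d_k(v_k)\le r$ and $\|J_k'(v_k)\|\to0$. We claim that $\limsup d_k(v_k)\le r/4$. By (LC), (5.1) and the choice of $r$, we may assume that $v_k(\cdot+y_k^i)\to v^i\in A_i$ in $H^1_{\rm loc}$ for each $i$. So the second entry in the definition of $d_k(v_k)$ tends to zero. For the first entry, Lemma 3.1 gives, for every $s$,
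$$\limsup_k\|v_k\|_{\Omega_{k,\rho}}\le\sum_i\|v^i\|_{B_{\rho+s}\setminus B_\rho}+\frac{C_1\mu}s\le\frac r4+\frac{C_1\mu}s.$$
Letting $s\to\infty$ proves the claim. The same computation gives $\limsup d_k(u_k)\le r/4$, because $w^i\in A_i$ and $[u_k]_{\Omega_{k,\rho}}\le\kappa$.

Consequently there is $\delta_0>0$ such that, for all large $k$,
$$d_k(u_k)<r/2,\qquad\|J_k'\|\ge\delta_0\ \text{ on }\{r/2\le d_k\le r\}.\tag{5.2}$$

**Step 3. Localizing $U_\delta(u_k)$.** Let $\delta\in\Delta_\eta$ satisfy $\delta\le\min\{\delta_0,r/8\}$; its value is fixed in Step 4. Let $U_k=U_\delta(u_k)$, formed with the functional $J_k$.

By (5.2), $W_\delta$ does not meet $\{d_k=3r/4\}$. Since $U_k$ is connected, $U_k\subset\{d_k<3r/4\}$. Every $v\in U_k$ is therefore within $2\delta$ of a point $v'$ with $\|J_k'(v')\|<\delta$ and $d_k(v')<r$. Put $\rho_1=\rho+\lceil\mu/\delta\rceil$. Applying Lemma 3.1 to $v'$ gives
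$$\|v\|_{\Omega_{k,\rho_1}}\le(2+2C_1)\delta\qquad\text{for all }v\in U_k.\tag{5.3}$$

**Step 4. The rotation.** From now on, constants $C$ may depend on $m$, but not on $\delta$, $D$, $k$ or the $a_j$.

Let $D\ge4\rho_1$, and let $a_1,\dots,a_m\in\mathbb Z^N$ have mutual distances at least $D$. For large $k$, the sets $P_k+a_j$ also have mutual distances at least $D$ in $T_k$. Put
$$\Theta_j=P_k+a_j+B_{\rho_1},\qquad\Theta_0=T_k\setminus\bigcup_{j=1}^m\Theta_j,\qquad\mathcal U_k=\prod_{j=1}^m\{v(\cdot-a_j):v\in U_k\}.$$

Define a Lipschitz map $O:T_k\to SO(m)$ as follows. For $j\ge2$, on the open $D/2$-neighbourhood of $P_k+a_j$, let $O$ act on $\mathbf v=(v_1,\dots,v_m)$ by
$$(v_1,v_j)\mapsto(v_1\cos\vartheta+v_j\sin\vartheta,\ -v_1\sin\vartheta+v_j\cos\vartheta),$$
leaving the other coordinates fixed. Here $\vartheta=\pi/2$ at distance at most $D/4$ from $P_k+a_j$, and $\vartheta$ decreases linearly with the distance, reaching $0$ at distance $D/2$. These neighbourhoods are disjoint. Outside them let $O$ be the identity. Then
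$$|\nabla O|\le C/D,\qquad(O\mathbf v)_1=v_j\ \text{ on }\Theta_j\quad(1\le j\le m).\tag{5.4}$$

Define $I_k\in C^1(E_k^m,\mathbb R)$ by
$$I_k(\mathbf v)=J_k\big((O\mathbf v)_1\big)+\tfrac12\sum_{j=2}^mQ\big((O\mathbf v)_j\big).$$
By (5.4), for every $\mathbf v\in E_k^m$,
$$\begin{aligned}I_k(\mathbf v)-J_k^{\oplus m}(\mathbf v)={}&\tfrac12\sum_{j=1}^m\big[Q((O\mathbf v)_j)-Q(v_j)\big]\\&-\lambda_k\int_{\Theta_0}F(x,(O\mathbf v)_1)+\lambda_k\sum_{j=1}^m\int_{T_k\setminus\Theta_j}F(x,v_j).\end{aligned}$$
Since $O$ is orthogonal, only terms containing $\nabla O$ survive in the first sum. That sum is therefore a quadratic form of norm at most $C/D$.

For $\mathbf v\in\mathcal U_k$, (5.3) gives
$$\|v_j\|_{T_k\setminus\Theta_j}\le C\delta,\qquad\|(O\mathbf v)_1\|_{\Theta_0}\le C\delta.\tag{5.5}$$
Apply (3.2) to the integral terms and to their derivatives. On $\mathcal U_k$ we obtain
$$|I_k-J_k^{\oplus m}|\le C\omega(C\delta)\delta^2+\frac{C\mu^2}D,\qquad\|I_k'-(J_k^{\oplus m})'\|\le C\omega(C\delta)\delta+\frac{C\mu}D.\tag{5.6}$$
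By (5.4) and (5.5), we also have
$$\Big\|(O\mathbf v)_1-\sum_jv_j\Big\|\le C\delta\qquad\text{on }\mathcal U_k.\tag{5.7}$$

First fix $\delta$ so small that $C\omega(C\delta)\le1/40$ and $C\delta\le\varepsilon$. Then fix $D\ge4\rho_1$ so large that the two bounds in (5.6) are at most $\delta^2/20$ and $\delta/2$ respectively. These choices do not depend on $k$ or on the $a_j$.

**Step 5. Passing to the limit.** Lattice translations are isometries of $E_k$ that preserve $J_k$. So Lemma 2.2 applies on $\mathcal U_k$. For large $k$ it gives $\mathbf v_k=(v_{k,1},\dots,v_{k,m})\in\mathcal U_k$ with $\|I_k'(\mathbf v_k)\|\le1/k$.

Put $\hat u_k=(O\mathbf v_k)_1$. For $\phi\in E_k$,
$$J_k'(\hat u_k)\phi=I_k'(\mathbf v_k)\big[O^{-1}(\phi,0,\dots,0)\big].$$
Hence $\|J_k'(\hat u_k)\|\to0$. The norms $\|\hat u_k\|$ are bounded. By (LC), along a subsequence, $\hat u_k(\cdot+y_k^1)\rightharpoonup u$, where $u$ solves $(P_\lambda)$.

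We may also assume that $v_{k,j}(\cdot+y_k^1+a_j)\rightharpoonup\tilde v_j$ for each $j$. By (5.1), there are $w_j\in\mathcal C_1$ with $\|\tilde v_j-w_j\|\le3r+\varepsilon\le4\varepsilon$. By (5.7) and weak lower semicontinuity,
$$\Big\|u-\sum_jw_j(\cdot-a_j)\Big\|\le(4m+1)\varepsilon.$$
Since $\varepsilon$ was arbitrary, (A2) holds. ∎

**Lemma 5.2.** *Let $\mathcal C$ be a component of $\mathcal K_\lambda$.*

1. *In case (A1), $\mathcal C$ contains uncountably many geometrically distinct solutions.*
2. *In case (A2), for every $m\ge2$ there are $w_1,\dots,w_m\in\mathcal C$ and a sequence of geometrically distinct solutions whose energies tend to $\sum_j\Phi_\lambda(w_j)$.*

*Proof.* (1) Suppose that $\mathcal C$ lies on one ray. Being closed, connected and noncompact, it contains a half-line $[t_0,\infty)w$. Then $\Phi_\lambda(tw)$ is constant for $t\ge t_0$. But (F3) and Fatou's lemma give $\Phi_\lambda(tw)\to-\infty$.

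So the radial projection of $\mathcal C$ to the unit sphere is connected and has more than one point. It is therefore uncountable. Each equivalence class projects to a countable set, which proves (1).

(2) Apply (A2) with $\varepsilon=1/n$, with $a_1^n=0$, and with mutual distances tending to infinity. By compactness of $\mathcal C$, along a subsequence we obtain solutions
$$u_n=\sum_jw_j(\cdot-a_j^n)+o(1)\quad\text{in }E,$$
with fixed $w_j\in\mathcal C$. The functional $\Phi_\lambda$ is uniformly continuous on bounded sets. Approximating the $w_j$ by compactly supported functions gives $\Phi_\lambda(u_n)\to\sum_j\Phi_\lambda(w_j)$.

Suppose infinitely many $u_n$ are equivalent, say $u_n=t_nv(\cdot-b_n)$ along a subsequence. The $t_n$ are bounded. Since $u_n\rightharpoonup w_1\ne0$, the $b_n$ are bounded too. Then $u_n(\cdot+a_2^n)\rightharpoonup0$, whereas this weak limit is $w_2\ne0$. So a subsequence of $(u_n)$ consists of geometrically distinct solutions. ∎

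## 6. Proofs of the theorems

**Lemma 6.1.** *(F4) implies (F5), with any $\beta\in(0,b)$ and $\tau=p/(p-2)$. Also, (F5) implies (F6).*

*Proof.* Assume (F4) and let $u>0$; the case $u<0$ is symmetric. We suppress $x$. Since $g$ is nondecreasing on $(0,\infty)$,
$$\mathcal F(u)=\int_0^u(g(u)-g(s))s\,ds\ge\tfrac12t^2\big(g(u)-g(t)\big)\qquad\text{for every }t>0.$$
For $t\le u$ this follows by restricting the integral to $(0,t)$. For $t>u$ the right side is nonpositive.

By (F1) and (F2), it follows that
$$g(u)\le\beta+C_\beta t^{p-2}+2t^{-2}\mathcal F(u).$$
Take $t=\mathcal F(u)^{1/p}$, or let $t\to0$ if $\mathcal F(u)=0$. This gives $g(u)-\beta\le C\mathcal F(u)^{(p-2)/p}$. Finally, $p/(p-2)>\max\{1,N/2\}$ because $2<p<2^*$.

If (F5) holds, then $\mathcal F\ge0$. We have $\partial_u(F/u^2)=2\mathcal F/u^3$, and $F/u^2\to0$ as $u\to0$. Hence $F\ge0$ and $fu\ge2F\ge0$. ∎

The next lemma adapts the argument of [21, Lemma 3.5].

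**Lemma 6.2.** *Assume (F5). Then $\inf_{\mathcal K_1}\Phi_1>0$. If $k_n\in\mathbb N\cup\{\infty\}$, $\lambda_n\to1$, and $u_n$ are critical points of $\Phi_{k_n,\lambda_n}$ with bounded energies, then the norms $\|u_n\|$ are bounded.*

*Proof.* Fix $\beta'\in(\beta,b)$. Let $u$ be a critical point of $\Phi=\Phi_{k,\lambda}$, where $\lambda$ is close enough to $1$ that $\lambda\beta\le\beta'$. Then $\Phi(u)=\lambda\int\mathcal F(x,u)\ge0$. Write $\lambda g(x,u)=g_1+g_2$ with $g_2=\lambda(g(x,u)-\beta)_+$. Then
$$0\le g_1\le\beta',\qquad\|g_2\|_{L^\tau}^\tau\le C\Phi(u).$$

Put $q=2\tau/(\tau-1)\in(2,2^*)$. Test the equation with $u^+-u^-$, and use $u(u^+-u^-)\le(u^+)^2$ in the term containing $g_1$. This gives
$$Q(u^+)-Q(u^-)\le\frac{\beta'}bQ(u^+)+\|g_2\|_{L^\tau}\|u\|_{L^q}\|u^+-u^-\|_{L^q}.$$
By (3.1) and the Sobolev inequality,
$$\|u\|\le C\,\Phi(u)^{1/\tau}\|u\|_{L^q}.\tag{6.1}$$
Since $\|u\|_{L^q}\le C\|u\|$, the first assertion follows.

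Suppose that $\|u_n\|\to\infty$, and put $v_n=u_n/\|u_n\|$. By (6.1), $\|v_n\|_{L^q}$ is bounded away from zero. Summing the Sobolev inequality over cells $\Gamma$ gives
$$\|v_n\|_{L^q}^q\le C\sup_\Gamma\|v_n\|_{L^q(\Gamma)}^{q-2}.$$
After lattice translations, a subsequence of $v_n$ therefore converges to a nonzero function in $L^q([0,1]^N)$ and almost everywhere there. By (F3) and Fatou's lemma, $\|u_n\|^{-2}\int F(x,u_n)\to\infty$. This contradicts $\Phi_{k_n,\lambda_n}(u_n)\ge0$. ∎

**Proof of Theorem 1.** Take $\Lambda=[\frac12,2]$. Monotone functions are differentiable almost everywhere, so we can choose $\lambda_k\to1$ with $c_k$ differentiable at $\lambda_k$. Proposition 4.3 gives $\eta$-essential critical points $u_k$ at the levels $c_k(\lambda_k)$. Their norms are bounded by (4.2) and Lemma 6.2.

Proposition 5.1 now gives a component of $\mathcal K_1$ with property (A). All the multiplicity assertions follow from Lemma 5.2 and the inequality $\inf_{\mathcal K_1}\Phi_1>0$.

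To obtain a ground state, take a minimizing sequence $w_n\in\mathcal K_1$. It is bounded by Lemma 6.2. By Lemma 3.1, we may translate so that $\|w_n\|_{[0,1]^N}>\kappa$. By (LC), a subsequence converges locally to some $w\in\mathcal K_1$. On $\mathcal K_1$ we have $\Phi_1(u)=\int\mathcal F(x,u)$ with $\mathcal F\ge0$. So Fatou's lemma shows that $w$ is a ground state. ∎

**Proof of Theorem 2.** Theorem 1 applies by Lemma 6.1. We need the following known inequality [14, 9]:
$$\Phi_1(sw+v)\le\Phi_1(w)\qquad\text{for }w\in\mathcal K_1,\ s\ge0,\ v\in E^-.\tag{6.2}$$
Here is a short proof. Put $z=sw+v$ and suppress $x$. The equation for $w$ gives
$$\Phi_1(z)-\Phi_1(w)=\tfrac12Q(v)+\int\Big(g(w)\big[swz-\tfrac12(s^2+1)w^2\big]+F(w)-F(z)\Big).$$
Where $wz\le0$, the integrand is at most $-\mathcal F(w)-F(z)\le0$. Where $wz>0$, use $swz-\frac12s^2w^2\le\frac12z^2$. The integrand is then at most $\int_w^z(g(w)-g(t))t\,dt$, which is nonpositive by (F4). This proves (6.2).

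Let $w_0$ be a ground state. Then $w_0^+\ne0$, since $\Phi_1(w_0)>0$. Repeat the proof of Theorem 1 with $e=w_0^+$. By (6.2), $\sup_{\widehat E}\Phi_1=c_*$. Lemma 4.2 and (4.2) give
$$\limsup_k\lambda_k\int_{T_k}\mathcal F(x,u_k)=\limsup_kc_k(\lambda_k)\le c_*.$$
By Fatou's lemma, the limit $w$ in Proposition 5.1 is a ground state. Let $\mathcal C$ be its component, which has property (A).

If $\Phi_1\equiv c_*$ on $\mathcal C$, apply Lemma 5.2, with $m=2$ in case (A2). It gives infinitely many geometrically distinct solutions with energy below $2c_*+\varepsilon$.

Otherwise $\Phi_1(\mathcal C)$ contains an interval $[c_*,c_*+\varepsilon']$ with $\varepsilon'>0$. By (6.2), solutions on the same ray have the same energy, so each equivalence class carries at most two energies. Hence there are uncountably many geometrically distinct solutions with energy below $2c_*$. ∎

**Proof of Theorem 3.** It suffices to consider $\lambda$ in a fixed compact interval $\Lambda\subset(0,\infty)$. By monotonicity and (4.2), $\int_\Lambda|c_k'|\le C$. By Fatou's lemma, for almost every $\lambda\in\Lambda$, all the $c_k$ are differentiable at $\lambda$ and $\liminf_k|c_k'(\lambda)|<\infty$. Fix such a $\lambda$ in the interior of $\Lambda$.

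Along a sequence $k\to\infty$, Proposition 4.3 gives $\eta$-essential critical points $u_k$ of $\Phi_{k,\lambda}$ with $\int F(x,u_k)\le C$. Therefore
$$\lambda\int f(x,u_k)u_k=Q(u_k)=2c_k(\lambda)+2\lambda\int F(x,u_k)\le C.$$

Choose $t_0>0$ such that $C_0\lambda\,g(x,t)\le\frac12$ for $|t|\le t_0$. For $|t|>t_0$, (F1) and (F6) give $|f(x,t)|^{p/(p-1)}\le Cf(x,t)t$. The equation and (3.1) now yield
$$\|u_k\|\le\tfrac12\|u_k\|+C\Big(\int f(x,u_k)u_k\Big)^{(p-1)/p}.$$
So the norms $\|u_k\|$ are bounded. Proposition 5.1 and Lemma 5.2 complete the proof. ∎
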